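\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\rel}{Rel}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Hpi}{\mathcal{H}_\pi}
\newcommand{\Cw}{\mathcal{C}^p_w}
\newcommand{\Cv}{\mathcal{C}^p_v}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{(#2).}}

\begin{document}

\title{Molecular decompositions of coorbit spaces from arbitrary frames}
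\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The molecular decompositions of quasi-Banach coorbit spaces obtained by van Velthoven and Voigtlaender require an index set that is sufficiently dense or sufficiently separated. This paper removes that hypothesis on all compactly generated groups of polynomial growth. For every $p\in(0,1]$ and every weight $w$ satisfying the GRS condition, the canonical dual of any frame or Riesz sequence of $L^p_w$-molecules is again a system of $L^p_w$-molecules. On connected Lie groups, polynomial growth and the GRS condition are shown to be necessary, even if arbitrary dual frames are allowed. The unweighted problem is solved for all compactly generated Lie groups and all countable discrete groups. On a general second countable group, the underlying inversion theorem holds for some weight $v\geq w$ precisely when both the group and $w$ grow subexponentially.
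\end{abstract}

\maketitle

\section{Introduction}

Let $(\pi,\Hpi)$ be a unitary, possibly projective and reducible, representation of a locally compact group $G$, and let $V_gf(x)=\langle f,\pi(x)g\rangle$ for an admissible vector $g$. Given $p\in(0,1]$ and a weight $w$, a family $(h_i)_{i\in I}$ in $\Hpi$, indexed by points $\Lambda=(\lambda_i)_{i\in I}$ of $G$, is a system of \emph{$L^p_w$-molecules} if
\begin{equation}\label{eq:molecule}
|V_gh_i(x)|\leq\Phi(\lambda_i^{-1}x),\qquad i\in I,\ x\in G,
\end{equation}
for some $\Phi$ in the two-sided Wiener amalgam space $W(L^p_w)$. A pair of dual frames of molecules decomposes simultaneously all coorbit spaces $\Co(Y)$ that are compatible with $p$ and $w$.

The main results of van Velthoven and Voigtlaender \cite[Theorems 6.14 and 6.15]{VV}, which extend \cite{RVV} from $p=1$ to $p\in(0,1]$, provide such systems on every group. If $V_gg\in W(L^p_w)$, then there are compact unit neighborhoods $U_1$ and $U_2$ such that $\pi(\Lambda)g=(\pi(\lambda_i)g)_{i\in I}$ has a dual frame of molecules whenever $\Lambda$ is relatively separated and $U_1$-dense, and a biorthogonal system of molecules whenever $\Lambda$ is $U_2$-separated.

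The purpose of this paper is to determine when these conditions on $\Lambda$ can be dropped. More precisely, it studies the statement
\begin{equation}\label{eq:D}\tag{D}
\text{\emph{every frame of $L^p_w$-molecules has a dual frame of $L^p_w$-molecules.}}
\end{equation}

\subsection*{Motivation}
The neighborhoods $U_1$ and $U_2$ arise from a perturbation argument. They depend on $g$, $p$ and $w$ in a way that is not explicit, and the resulting dual frame need not be the canonical one. The argument says nothing about a given frame, such as one of the frames of nearly critical density constructed in \cite{BV}. In contrast, \eqref{eq:D} reduces the discretization of all compatible coorbit spaces to a question about $\Hpi$ alone. It also involves no loss of localization, so that a single class of windows serves for frames and for their duals.

\subsection*{Related work}
On $\mathbb{R}^d$, the localization of dual frames is derived from Wiener's lemma for matrices \cite{Ba,Sj,Gr}; see \cite{CG} for $p<1$. For $p=1$, Fendler, Gr\"ochenig and Leinert \cite{FGL08} proved such a lemma on amenable, rigidly symmetric discrete groups, and with GRS weights on finitely generated groups of polynomial growth. The versions for nondiscrete groups in \cite{BB,FL16,FL18} also concern $p=1$, and rely on rigid symmetry or on a relatively compact commutator subgroup. Other results under polynomial growth \cite{Sun,Fl} use additional polynomial decay. For coherent systems, the closest work concerns smooth vectors on homogeneous groups \cite{GRRV} and on nilpotent Lie groups \cite[Section 4]{EV}.

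Counterexamples are known for wavelets \cite[Section 9.2]{MC}, and for operators on the affine group and on free groups \cite{FL16,Te}. Recently, Omland \cite{Om} showed that $\ell^1(G)$ is hermitian precisely when the discrete group $G$ is FC-hypercentral. For $p=1$, this gives the necessity in part (i) of Theorem \ref{thm:unweighted} below.

\subsection*{Contributions}
The main result, Theorem \ref{thm:main}, concerns an arbitrary compactly generated group of polynomial growth, any $p\in(0,1]$, and any weight satisfying the Gelfand--Raikov--Shilov (GRS) condition $w(x^n)^{1/n}\to1$. It shows that the decompositions of \cite{VV} hold for \emph{every} $\Lambda$ for which $\pi(\Lambda)g$ is a frame, respectively a Riesz sequence, and that the canonical dual system can be used. The assumption on $g$ is the same as in \cite{VV}. The theorem also covers all nilpotent groups and all FC-hypercentral discrete groups, whether compactly generated or not.

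The remaining results show to what extent this is optimal.
\begin{enumerate}[label=(\arabic*)]
\item On every group, \eqref{eq:D} is independent of $\pi$ and $g$. It is equivalent to the corresponding statements for canonical duals and for Riesz sequences, and to the inverse-closedness of the algebras $\Cw$ of localized matrices (Theorem \ref{thm:equivalence}).
\item On a Lie group with finitely many components, \eqref{eq:D} holds if and only if $G$ has polynomial growth and $w$ satisfies the GRS condition (Theorem \ref{thm:Lie}).
\item For $w\equiv1$, it holds on a compactly generated Lie group if and only if the group has polynomial growth, and on a discrete group if and only if the group is FC-hypercentral (Theorem \ref{thm:unweighted}).
\item On every group, there is a weight $v\geq w$ for which $\Cv$ is inverse-closed if and only if $G$ and $w$ grow subexponentially (Theorem \ref{thm:general}).
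\end{enumerate}

The proof of the main result ascends along a normal series of $G$. This strategy goes back to Ludwig's work \cite{Lu} on the symmetry of $L^1(G)$, which uses positive forms. Here the step from one subgroup to the next is a pointwise estimate for $L^2$-norms along cosets. It needs no convexity of the space of envelopes, and hence treats all $p$ and all weights at once.

The classification is not complete. By (3) and (4), the validity of \eqref{eq:D} on a finitely generated group of intermediate growth depends on the weight, and the weights for which it holds are not described here. The unweighted problem is left open for some groups outside the two classes in (3), such as non-Lie groups of intermediate growth. Lastly, the counterexamples behind (2) are frames of molecules and coherent Riesz sequences. It is not shown that a coherent \emph{frame} can always serve as a counterexample.

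\subsection*{Overview}
Section \ref{sec:prelim} fixes notation and lists the results taken from \cite{VV}. Section \ref{sec:groups} discusses the relevant class of groups. The inversion theorems are proved in Section \ref{sec:CD}, and the obstructions to them in Section \ref{sec:counter}. Section \ref{sec:molecules} applies these results to molecules and coorbit spaces. The characterizations are collected in Section \ref{sec:main}.

\section{Envelopes, matrices and molecules}\label{sec:prelim}

This section provides the background used throughout the paper.

\subsection{General notation}
The group $G$ is second countable and locally compact, with left Haar measure $\mu$, modular function $\Delta$ and identity component $G_0$. Lie groups may be disconnected. An open, symmetric, relatively compact unit neighborhood $Q$ and an exponent $p\in(0,1]$ are fixed. A \emph{$p$-weight} is a measurable function $w:G\to[1,\infty)$ with $w(xy)\leq w(x)w(y)$ and $w(x)=w(x^{-1})\Delta(x^{-1})^{1/p}$. Such a function is locally bounded. The letter $w$ always denotes a $p$-weight.

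A countable family $\Lambda=(\lambda_i)_{i\in I}$ in $G$ is \emph{relatively separated} if $\rel(\Lambda):=\sup_x\sum_i\one_{\lambda_iQ}(x)$ is finite. It is \emph{$U$-separated} if the sets $\lambda_iU$ are pairwise disjoint.

The group $G$ has \emph{subexponential growth} if $\mu(K^n)^{1/n}\to1$ for every compact unit neighborhood $K$, and \emph{polynomial growth} if $\mu(K^n)$ is polynomially bounded for every such $K$. In either case $G$ is unimodular. The weight $w$ is \emph{subexponential} if $\sup_{K^n}w^{1/n}\to1$ for every such $K$. On a compactly generated group of polynomial growth, this is equivalent to the \emph{GRS condition} that $w(x^n)^{1/n}\to1$ for all $x\in G$; see \cite[Theorem 1.3]{FGL06}.

\subsection{Envelopes}
For an open, relatively compact unit neighborhood $V$, let $M_V\Phi(x)=\sup_{y\in VxV}\Phi(y)$, and write $M=M_Q$. An \emph{envelope} is a Borel function $\Phi:G\to[0,\infty)$ with
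\[
\|\Phi\|_w:=\|w\cdot M\Phi\|_{L^p}<\infty.
\]
Every envelope is dominated by the continuous envelope $\mu(Q)^{-1}M\Phi*\one_Q$, which has comparable size, and $\|\Phi^\vee\|_w=\|\Phi\|_w$ for $\Phi^\vee(x)=\Phi(x^{-1})$. It is therefore immaterial that the envelopes in \cite{VV} are continuous and symmetric. The map $\|\cdot\|_w^p$ is subadditive, $\|M_V\Phi\|_w\lesssim_V\|\Phi\|_w$, and the choice of $Q$ only affects constants. By \cite[Corollary 3.9]{VV}, there is $C_0\geq1$ such that
\begin{equation}\label{eq:conv}
\|\Phi*\Psi\|_w\leq C_0\|\Phi\|_w\|\Psi\|_w .
\end{equation}

The quantity $\|\one_{K^n}\|_w^p=\int_{QK^nQ}w^p\,d\mu$ dominates $\mu(K^n)$ and, up to a constant, $\sup_{K^n}w^p$. Hence $G$ has subexponential growth and $w$ is subexponential if and only if
\begin{equation}\label{eq:G}\tag{G}
\lim_{n\to\infty}\|\one_{K^n}\|_w^{1/n}=1\quad\text{for every compact unit neighborhood }K.
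\end{equation}

\subsection{Matrices}
Let $\Lambda=(\lambda_i)_{i\in I}$ and $\Gamma=(\gamma_j)_{j\in J}$ be relatively separated. For $A\in\mathbb{C}^{I\times J}$, write $A\prec\Phi$ if $|A_{ij}|\leq\Phi(\gamma_j^{-1}\lambda_i)$ for all $i,j$. The space $\Cw(\Lambda,\Gamma)$ consists of the matrices for which
\[
\|A\|_{\Cw}:=\inf\{\|\Phi\|_w:A\prec\Phi\}<\infty,
\]
and $\Cw(\Lambda):=\Cw(\Lambda,\Lambda)$. These are complete $p$-normed spaces, and they are stable under adjoints. They satisfy $\|AB\|_{\Cw}\lesssim\|A\|_{\Cw}\|B\|_{\Cw}$, and the operator norm on $\ell^2$ satisfies $\|A\|_\op\lesssim\|A\|_{\Cw}$; see \cite[Lemma 5.6]{VV}. A matrix is \emph{banded} if it has a compactly supported envelope. By dominated convergence, banded matrices are dense.

The class $\Cw$ is called \emph{inverse-closed} if, for every relatively separated $\Lambda$, each $A\in\Cw(\Lambda)$ that is invertible on $\ell^2(I)$ satisfies $A^{-1}\in\Cw(\Lambda)$.

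If $\nu$ is a nonnegative function on an algebra with $\nu(AB)\leq C\nu(A)\nu(B)$, then the \emph{radius} $r(A)=\lim_n\nu(A^n)^{1/n}$ exists, $r(A)\leq C\nu(A)$, and $r(A^m)=r(A)^m$. Consequently, an estimate $r\lesssim\nu'$ that holds on the whole algebra improves to $r\leq r'$ when it is applied to powers. The radius of $\|\cdot\|_{\Cw}$ is denoted by $r_w$.

\begin{lemma}\label{lem:calculus}
\begin{enumerate}[label=(\roman*)]
\item If $r_w(A)\leq\|A\|_\op$ for all $\Lambda$ and all $A\in\Cw(\Lambda)$, then $\Cw$ is inverse-closed.
\item If $\Cw$ is inverse-closed, $A\in\Cw(\Lambda)$, and $f$ is holomorphic near the spectrum of $A$ on $\ell^2(I)$, then $f(A)\in\Cw(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $A$ is invertible, then $B=\id-\|A\|_\op^{-2}A^*A$ satisfies $r_w(B)\leq\|B\|_\op<1$. Thus the series $A^{-1}=\|A\|_\op^{-2}\sum_{n\geq0}B^nA^*$ converges in $\Cw(\Lambda)$.

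(ii) Let $z_0$ lie on the contour defining $f(A)$, and let $T=(z_0-A)^{-1}$. Choose $t>0$ with $\|T^n\|_{\Cw}+\|T^n\|_\op\leq t^n$ for all $n\geq1$. For $|z-z_0|<1/(2t)$ one has $(z-A)^{-1}=\sum_{n\geq0}(z_0-z)^nT^{n+1}$. The integral of $f(z)(z-A)^{-1}$ over an arc in this disc is therefore of the form $\sum_na_nT^{n+1}$ with $|a_n|\lesssim(2t)^{-n}$, and this series converges in $\Cw(\Lambda)$. The contour splits into finitely many such arcs.
\end{proof}

\subsection{Molecules and coorbit spaces}\label{sec:molprelim}
Whenever molecules are discussed, $(\pi,\Hpi)$ is a strongly measurable projective unitary representation on a separable Hilbert space $\Hpi\neq\{0\}$. The vector $g$ is \emph{admissible}, i.e., $V_g:\Hpi\to L^2(G)$ is an isometry, and $|V_gg|$ is assumed to be an envelope. The absolute values of all matrix coefficients are continuous. A \emph{system of molecules} is a family that satisfies \eqref{eq:molecule} for a relatively separated $\Lambda$ and an envelope $\Phi$. Dual and biorthogonal systems of molecules are understood to be indexed by the same $\Lambda$.

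Let $W^L(Y)$ be the space of functions $F$ for which $x\mapsto\|F\|_{L^\infty(xQ)}$ belongs to $Y$. A solid, translation-invariant, $p$-normed quasi-Banach function space $Y$ is \emph{$L^p_w$-compatible} if $W^L(Y)*W(L^p_w)\hookrightarrow W^L(Y)\hookrightarrow L^\infty_{1/w}$. With $\mathcal{R}_w$ the anti-dual of $\{f\in\Hpi:V_gf\in L^1_w\}$, put
\[
\Co(Y)=\{f\in\mathcal{R}_w:V_gf\in W^L(Y)\},\qquad
Y_d(\Lambda)=\Big\{c\in\mathbb{C}^I:\sum_i|c_i|\one_{\lambda_iQ}\in Y\Big\},
\]
with the natural quasi-norms. The following facts are proved in \cite[Chapter 6]{VV}.
\begin{enumerate}[label=(m\arabic*)]
\item\label{m1} Systems of molecules are Bessel sequences. If $(g_i)$ and $(h_j)$ are systems of molecules indexed by $\Lambda$ and $\Gamma$, then $(\langle h_j,g_i\rangle)_{i,j}\in\Cw(\Lambda,\Gamma)$. If $A\in\Cw(\Lambda,\Gamma)$, then $(\sum_iA_{ij}g_i)_j$ is a system of molecules indexed by $\Gamma$ (Lemmas 6.4 and 6.5).
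\item\label{m2} There is a Parseval frame of molecules for $\Hpi$ (Theorem 6.8).
\item\label{m3} There is a compact unit neighborhood $U$ such that, for every $U$-separated $\Lambda$, the family $\pi(\Lambda)g$ is a Riesz sequence and $\Lambda$ indexes an orthonormal sequence of molecules (Theorem 6.10).
\item\label{m4} For $L^p_w$-compatible $Y$, the coefficient and reconstruction operators of a system of molecules are bounded between $\Co(Y)$ and $Y_d(\Lambda)$, with unconditional weak-$*$ convergence of the series. Duality and biorthogonality relations between two such systems extend to $\Co(Y)$ and $Y_d(\Lambda)$ (Proposition 6.11 and Corollary 6.13).
\end{enumerate}

\section{FC-hypercentral groups}\label{sec:groups}

This section introduces the normal series along which the main argument proceeds.

\begin{definition}\label{def:FC}
Let $N'\subseteq N$ be closed normal subgroups of $G$. The factor $N/N'$ is \emph{FC-central} if each of its compact subsets lies in a compact subset of $N/N'$ that is invariant under conjugation by $G$.

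The group $G$ is \emph{FC-hypercentral} if there are a countable ordinal $\tau$ and increasing closed normal subgroups $(N_\alpha)_{\alpha\leq\tau}$, with $N_0=\{e\}$ and $N_\tau=G$, such that all factors $N_{\alpha+1}/N_\alpha$ are FC-central and $N_\beta=\bigcup_{\alpha<\beta}N_\alpha$ for all limit ordinals $\beta\leq\tau$.
\end{definition}

Compact factors and central factors are FC-central. In particular, nilpotent groups are FC-hypercentral, and they have polynomial growth \cite{Gu}. For discrete groups, the definition is the usual one. It then means that $G$ has no nontrivial ICC quotient, i.e., no nontrivial quotient in which every element other than $e$ has infinitely many conjugates. It implies that all finitely generated subgroups are virtually nilpotent; see \cite{FHTV,Om}. A discrete, virtually nilpotent group has a finite series, obtained from the upper central series of a nilpotent normal subgroup of finite index.

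\begin{lemma}\label{lem:Lie}
Let $G$ be a Lie group such that $\mu(Qx^nQ)^{1/n}\to1$ for all $x\in G$. Then there are closed normal subgroups $\{e\}=N_0\subseteq\dots\subseteq N_k=G_0$ of $G$ with FC-central factors.
\end{lemma}

\begin{proof}
Let $N'\subsetneq G_0$ be a closed, connected, normal subgroup of $G$. By induction on the dimension, it suffices to find a larger such subgroup $N$ for which $N/N'$ is FC-central.

\step{1}{Eigenvalues}
Suppose that $x\in G$ normalizes a closed subgroup $H\supseteq N'$ for which $H/N'$ is a vector group. Let $t$ be the spectral radius of the linear map induced by $h\mapsto x^{-1}hx$. Choose a compact $K\subseteq H$ whose image contains the unit ball of $H/N'$. The image of $x^{-n}Kx^n$ then contains a segment of length $t^n$, whereas the image of $Q^2\cap H$ is bounded. Hence $x^{-n}Kx^n$ contains a $Q$-separated set of cardinality $\gtrsim t^n$, and
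\[
t^n\lesssim\mu(x^{-n}Kx^nQ)=\mu(Kx^nQ)\lesssim\mu(Qx^nQ).
\]
Thus $t\leq1$. Since the same applies to $x^{-1}$, all eigenvalues have modulus one.

\step{2}{Choice of $N$}
Suppose first that $G_0/N'$ is semisimple. If it were noncompact, its Iwasawa decomposition would give a closed subgroup isomorphic to $\mathbb{R}$ that some element normalizes and dilates, contrary to Step 1. So it is compact, and $N=G_0$ works.

Otherwise, $G_0/N'$ has a nontrivial closed, connected, abelian, characteristic subgroup, isomorphic to some $\mathbb{T}^a\times\mathbb{R}^b$. If $a>0$, let $N/N'$ be its maximal torus. If $a=0$, let $N/N'$ be a minimal nonzero $G$-invariant subspace, and let $L$ be the image of $G$ in $\mathrm{GL}(N/N')$. Since $L$ acts irreducibly, it spans a simple algebra, on which the form $\tr(ST)$ is nondegenerate. By Step 1, $|\tr(ST)|\leq\dim(N/N')$ for $S,T\in L$. Hence $L$ is bounded, and $N/N'$ is FC-central.
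\end{proof}

The following characterization is known. The implication needed for the main theorem is derived here from Lemma \ref{lem:Lie}.

\begin{proposition}[\cite{Gu,Lo87,Lo01}]\label{prop:poly}
A compactly generated group has polynomial growth if and only if it has a finite series as in Definition \ref{def:FC}.
\end{proposition}

\begin{proof}
If $G$ has polynomial growth, then it has a compact normal subgroup $C$ such that $G/C$ is a Lie group \cite{Lo87}. This quotient has polynomial growth, so Lemma \ref{lem:Lie} applies to it. Its group of components is virtually nilpotent by Gromov's theorem \cite{Gro}. Concatenating the resulting series gives a finite series for $G$. For the converse, see \cite{Gu,Lo01}.
\end{proof}

\section{Convolution-dominated matrices and spectral invariance}\label{sec:CD}

This section proves two inversion theorems. Throughout, condition \eqref{eq:G} is assumed, so that $G$ is unimodular, and $\Lambda=(\lambda_i)_{i\in I}$ is a fixed relatively separated family.

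\subsection{Local norms along a normal subgroup}
For $c\in\ell^2(I)$, define
\[
F_c=\Big(\sum_{i\in I}|c_i|^2\one_{\lambda_iQ}\Big)^{1/2}.
\]
Let $N$ be a closed normal subgroup with \emph{right} Haar measure $\rho_N$. For a Borel set $E\subseteq N$, put
\[
[c]_{N,E}(x)=\Big(\int_EF_c(sx)^2\,d\rho_N(s)\Big)^{1/2}\in[0,\infty],\qquad [c]_N=[c]_{N,N}.
\]
These functions are subadditive in $c$, and $[c]_N$ is constant on cosets of $N$.

\begin{lemma}\label{lem:minkowski}
Let $C_1=\rel(\Lambda)/\mu(Q)$. If $A\prec\Phi$, then $[Ac]_{N,E}\leq C_1[c]_{N,E}*M\Phi$.
\end{lemma}

\begin{proof}
If $x\in\lambda_iQ$ and $y\in\lambda_jQ$, then $|A_{ij}|\leq M\Phi(y^{-1}x)$. Averaging over $y$ and using the Cauchy--Schwarz inequality gives
\[
|(Ac)_i|\leq\frac1{\mu(Q)}\int_G\sum_j|c_j|\one_{\lambda_jQ}(y)M\Phi(y^{-1}x)\,d\mu(y)
\leq\frac{\rel(\Lambda)^{1/2}}{\mu(Q)}(F_c*M\Phi)(x).
\]
At most $\rel(\Lambda)$ indices $i$ satisfy $x\in\lambda_iQ$, so $F_{Ac}\leq C_1F_c*M\Phi$. Thus
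\[
F_{Ac}(sx)\leq C_1\int_GF_c(sy)M\Phi(y^{-1}x)\,d\mu(y),
\]
and Minkowski's inequality in the variable $s$ finishes the proof.
\end{proof}

For a banded matrix $A$, let $\nu_N(A)$ be the infimum of $\|\Psi\|_w$ over all compactly supported envelopes $\Psi$ such that
\begin{equation}\label{eq:Ndom}
[Ac]_N\leq[c]_N*\Psi\qquad\text{for all }c\in\ell^2(I).
\end{equation}
Then $\nu_N^p$ is subadditive. By \eqref{eq:conv} and Lemma \ref{lem:minkowski},
\begin{equation}\label{eq:nu}
\nu_N(AB)\leq C_0\,\nu_N(A)\nu_N(B),\qquad\nu_N(A)\leq C_2\|A\|_{\Cw},
\end{equation}
with $C_2$ independent of $N$. Hence $\nu_N$ extends by continuity to $\Cw(\Lambda)$, and the extension has the same properties. Its radius is denoted by $r_N$.

The two extreme cases are as follows. If \eqref{eq:Ndom} holds for $N=\{e\}$, then taking $c=\delta_j$ and evaluating at $\lambda_i$ gives $A\prec\mu(Q)M\Psi$. For $N=G$, the function $[c]_G$ is the constant $\mu(Q)^{1/2}\|c\|_{\ell^2}$, so \eqref{eq:Ndom} holds with $\Psi=\|A\|_\op\,\mu(Q)^{-1}\one_Q$. By density, $\|A\|_{\Cw}\lesssim\nu_{\{e\}}(A)$ and $\nu_G(A)\lesssim\|A\|_\op$ for all $A\in\Cw(\Lambda)$. Therefore
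\begin{equation}\label{eq:ends}
r_w(A)\leq r_{\{e\}}(A),\qquad r_G(A)\leq\|A\|_\op .
\end{equation}

The next lemma localizes \eqref{eq:Ndom} inside $N$ without changing $\Psi$.

\begin{lemma}\label{lem:localize}
Let $A$ be banded and let $\Psi$ be a compactly supported envelope satisfying \eqref{eq:Ndom}. There is a compact set $D\subseteq N$ with the following property. If $E$ and $S$ are open subsets of $N$, and $S$ contains $D$ and is invariant under conjugation by $G$, then
\[
[Ac]_{N,E}\leq[c]_{N,ES}*\Psi\qquad\text{for all }c\in\ell^2(I).
\]
\end{lemma}

\begin{proof}
Choose a compact set $B$ such that $A_{ij}=0$ unless $\lambda_j\in\lambda_iB$, and put
\[
D=N\cap\big(\overline QB\overline Q\supp\Psi\big).
\]
Fix $x\in G$, and let $c'$ be the restriction of $c$ to the indices $j$ with $\lambda_j\in ExQB$. If $\lambda_iQ$ meets $Ex$, then $(Ac)_i=(Ac')_i$. Hence
\[
[Ac]_{N,E}(x)=[Ac']_{N,E}(x)\leq\int_G[c']_N(y)\Psi(y^{-1}x)\,d\mu(y).
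\]
The function $F_{c'}$ is bounded by $F_c$ and vanishes outside $ExQBQ$. Suppose that $\Psi(y^{-1}x)\neq0$ and that $s\in N$ satisfies $F_{c'}(sy)\neq0$. Then $sy=txk$ with $t\in E$ and $k\in QBQ$, so that
\[
s=t\cdot x(ky^{-1}x)x^{-1}.
\]
Since $N$ is normal, $ky^{-1}x$ lies in $N$, and hence in $D$. Thus $s\in ES$. It follows that $[c']_N(y)\leq[c]_{N,ES}(y)$ whenever $\Psi(y^{-1}x)\neq0$, which proves the claim.
\end{proof}

\subsection{Ascending a normal series}
The following proposition is the central estimate of the paper.

\begin{proposition}\label{prop:step}
If $N/N'$ is FC-central, then $r_{N'}(A)\leq r_N(A)$ for all $A\in\Cw(\Lambda)$.
\end{proposition}

\begin{proof}
The proof is split into three steps.

\step{1}{Comparison of local norms}
Let $S\subseteq N$ be the preimage of an open, symmetric, relatively compact unit neighborhood in $N/N'$ that is invariant under conjugation by $G$. Since $N/N'$ is FC-central, every compact subset of $N$ lies in such a set. Choose compact symmetric sets $K\subseteq N$ and $P\subseteq G$ with $S\subseteq KN'$ and $K\cup Q^2\subseteq P$. It will be shown that
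\begin{equation}\label{eq:compare}
[c]_{N'}\lesssim[c]_{N,S}*\one_{P^2},\qquad
[c]_{N,S^n}\lesssim\mu(P^{n+1})^{1/2}\,[c]_{N'}*\one_{P^{n+1}},
\end{equation}
with constants independent of $c$ and $n$.

Write $u=[c]_{N'}$. By Weil's formula, there is a right Haar measure $\rho$ on $N/N'$ such that
\begin{equation}\label{eq:weil}
[c]_{N,S^n}(x)^2=\int_{S^n/N'}u(sx)^2\,d\rho(sN').
\end{equation}
Lemma \ref{lem:minkowski}, applied to $\id\prec\one_{\{e\}}$, gives $u\leq C_1u*\one_{Q^2}$. If $s\in S^n$, then $x^{-1}sx\in S^n\subseteq K^nN'$, so $u(sx)=u(xk)$ for some $k\in K^n$. Therefore
\begin{equation}\label{eq:submean}
u(sx)\leq C_1(u*\one_{P^{n+1}})(x),\qquad s\in S^n,\ x\in G.
\end{equation}

Choose a maximal family $(z_j)$ in $K^n$ for which the sets $Qz_j$ are disjoint. It has at most $\mu(P^{n+1})/\mu(Q)$ members, and the sets $(Q^2\cap N)z_j$ cover $K^n$. Hence $\rho(S^n/N')\lesssim\mu(P^{n+1})$. Together with \eqref{eq:weil} and \eqref{eq:submean}, this proves the second estimate in \eqref{eq:compare}.

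For the first estimate, let $s\in S$, and apply \eqref{eq:submean} with $n=1$ and with $s^{-1}$ and $sx$ in place of $s$ and $x$. This gives
\[
u(x)\leq C_1\int_Gu(sy)\one_{P^2}(y^{-1}x)\,d\mu(y).
\]
It remains to take the $L^2$-norm over $sN'\in S/N'$, and to use Minkowski's inequality and \eqref{eq:weil}.

\step{2}{Iteration}
Let $A=A_0+A_1$, where $A_0$ is banded and satisfies \eqref{eq:Ndom} with a compactly supported $\Psi$, and where $A_1\prec\Phi$. Choose $S$ as in Step 1 so that it contains the set $D$ which Lemma \ref{lem:localize} provides for $A_0$ and $\Psi$. Put $\Theta=\Psi+C_1M\Phi$.

Assume first that $\Phi$ has compact support. Lemma \ref{lem:localize} for $A_0$ and Lemma \ref{lem:minkowski} for $A_1$ give
\[
[Ac]_{N,S^k}\leq[c]_{N,S^{k+1}}*\Theta,\qquad k\geq1.
\]
By induction, $[A^nc]_{N,S}\leq[c]_{N,S^{n+1}}*\Theta^{*n}$. Combining this with \eqref{eq:compare} yields
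\[
[A^nc]_{N'}\lesssim\mu(P^{n+2})^{1/2}\,[c]_{N'}*\one_{P^{n+2}}*\Theta^{*n}*\one_{P^2}.
\]
Hence, by \eqref{eq:conv},
\begin{equation}\label{eq:power}
\nu_{N'}(A^n)\leq C\,\mu(P^{n+2})^{1/2}\,\|\one_{P^{n+2}}\|_w\,\big(C_0\|\Theta\|_w\big)^n .
\end{equation}
Neither $C$ nor $P$ depends on $n$, $A_1$ or $\Phi$. For general $\Phi$, apply \eqref{eq:power} to banded truncations of $A_1$ and pass to the limit. This shows that \eqref{eq:power} holds without the support assumption. Condition \eqref{eq:G} now gives
\[
r_{N'}(A)^p\leq C_0^p\|\Theta\|_w^p\leq C_0^p\big(\|\Psi\|_w^p+C_1^p\|M\Phi\|_w^p\big).
\]

\step{3}{Conclusion}
Given $A\in\Cw(\Lambda)$, the decomposition in Step 2 can be chosen with $\|\Phi\|_w$ arbitrarily small and with $\|\Psi\|_w$ arbitrarily close to $\nu_N(A)$. Thus $r_{N'}(A)\leq C_0\nu_N(A)$. Applying this to the powers of $A$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:wiener}
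Let $G$ be FC-hypercentral and suppose that \eqref{eq:G} holds. Then $\Cw$ is inverse-closed.
\end{theorem}

\begin{proof}
Let $(N_\alpha)_{\alpha\leq\tau}$ be as in Definition \ref{def:FC}. It will be shown by transfinite induction that $r_w\leq r_{N_\alpha}$. The case $\alpha=0$ is part of \eqref{eq:ends}, and the successor step is Proposition \ref{prop:step}.

Let $\beta$ be a limit ordinal and $N=N_\beta$. By Baire's theorem, $N_\alpha$ is open in $N$ for all sufficiently large $\alpha<\beta$. Then $\rho_N$ restricts to a right Haar measure on $N_\alpha$, and every compact subset of $N$ lies in some such $N_\alpha$. If a banded matrix $A_0$ satisfies \eqref{eq:Ndom}, then Lemma \ref{lem:localize} with $E=S=N_\alpha$ gives $\nu_{N_\alpha}(A_0)\leq\|\Psi\|_w$ for a suitable $\alpha<\beta$. The constant $C_2$ in \eqref{eq:nu} does not depend on the subgroup. Approximation by banded matrices therefore shows that $\inf_{\alpha<\beta}\nu_{N_\alpha}(A)\leq\nu_N(A)$ for all $A\in\Cw(\Lambda)$. By the induction hypothesis, $r_w\leq C_0\nu_N$, and hence $r_w\leq r_N$.

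For $\alpha=\tau$, it follows from \eqref{eq:ends} that $r_w(A)\leq\|A\|_\op$. Now apply Lemma \ref{lem:calculus}.
\end{proof}

\subsection{Groups of subexponential growth}
No structural assumption on $G$ is needed if the weight may be enlarged.

\begin{theorem}\label{thm:larger}
If \eqref{eq:G} holds, then there is a $p$-weight $v\geq w$ such that $\Cv$ is inverse-closed.
\end{theorem}

\begin{proof}
The proof consists of two steps.

\step{1}{Construction of $v$}
Let $K_1\subseteq K_2\subseteq\cdots$ be compact symmetric unit neighborhoods whose interiors cover $G$, and let $\ell_k(x)=\inf\{n\geq0:x\in K_k^n\}\in[0,\infty]$. By \eqref{eq:G}, the numbers $b_k=\int_Gw\,e^{-2^{-k}\ell_k}\,d\mu$ are finite. Choose integers $n_k\geq1$ with $e^{-2^{-k}n_k}b_{k+1}\leq2^{-k}$, and define
\[
v_k=\exp\Big(\sum_{j\geq k}2^{-j}\min\{\ell_j,n_j\}\Big),\qquad v=v_1.
\]
Each $v_k$ is a $p$-weight, $v_k\leq v\lesssim_kv_k$, and $v_k\to1$ pointwise.

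For $x\notin K_1^{n_1}$, let $k+1$ be the least index with $\ell_{k+1}(x)\leq n_{k+1}$. Then
\[
\log v(x)\geq2^{-k}n_k+2^{-k-1}\ell_{k+1}(x).
\]
Summing over $k$ shows that $\int_Gw/v\,d\mu<\infty$. In particular, $1/v\in L^1(G)$. Submultiplicativity gives $w(x)/v(x)\lesssim\int_{xQ}w/v\,d\mu$, so $w\lesssim v$. Multiplying $v$ by a constant does not change $\Cv$, so it remains to prove that $\Cv$ is inverse-closed.

\step{2}{The radius}
Let $A\prec\Phi$ with $\|\Phi\|_v<\infty$, and let $r_1$ denote the radius for the constant weight. The matrix $B_k$ with entries $|A_{ij}|v_k(\lambda_j^{-1}\lambda_i)$ satisfies $B_k\prec\Phi v_k$. By submultiplicativity,
\[
|(A^n)_{ij}|\,v_k(\lambda_j^{-1}\lambda_i)\leq(B_k^n)_{ij}.
\]
Since $v\lesssim_kv_k$, it follows that $r_v(A)\leq r_1(B_k)\lesssim\|v_k\cdot M\Phi\|_{L^p}$. The last constant is independent of $k$, because $v_k\leq\sup_Qv$ on $Q$. By dominated convergence, $r_v(A)\lesssim\|M\Phi\|_{L^p}$.

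Here $\Phi$ may be replaced by $\min\{\Phi,\|A\|_\op\}$. With $\theta=1/(1+p)$, H\"older's inequality gives
\[
r_v(A)^p\lesssim\|A\|_\op^{p(1-\theta)}\int_G(M\Phi)^{p\theta}\,d\mu
\leq\|A\|_\op^{p(1-\theta)}\,\|\Phi\|_v^{p\theta}\,\|1/v\|_{L^1}^{1-\theta}.
\]
Thus $r_v(A)\lesssim\|A\|_\op^{1-\theta}\|A\|_{\Cv}^\theta$. Applying this to powers gives $r_v(A)\leq\|A\|_\op^{1-\theta}r_v(A)^\theta$. Hence $r_v(A)\leq\|A\|_\op$, and Lemma \ref{lem:calculus} applies.
\end{proof}

The use of equivalent weights tending to one in Step 2 follows Gr\"ochenig and Leinert \cite{GL}. For related results on weighted group algebras, see \cite{SS,CW}.

\section{Counterexamples}\label{sec:counter}

This section derives necessary conditions for inverse-closedness. They all come from weighted shifts along disjoint paths.

\begin{lemma}\label{lem:paths}
Suppose that $\Cw$ is inverse-closed. Let $\phi$ be an envelope with $\sup\phi<1$, and let $X\subseteq G$ be countable. Then there is an envelope $\Psi$ such that
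\[
\Psi(x_1\cdots x_n)\geq\phi(x_1)\cdots\phi(x_n)\qquad\text{for all }n\geq1\text{ and }x_1,\dots,x_n\in X.
\]
\end{lemma}

\begin{proof}
If $G$ is compact, take $\Psi\equiv1$. Otherwise, let $\Gamma$ be a maximal $Q$-separated subset of $G$, so that $G=\Gamma V$ for $V=Q^2$.

For each word $(x_1,\dots,x_n)$ in $X$, choose $y\in G$ and $\gamma_0,\dots,\gamma_n\in\Gamma$ with $yx_1\cdots x_k\in\gamma_kV$ for $0\leq k\leq n$. There are countably many words and $G$ is noncompact, so the points $y$ can be chosen successively in such a way that different words use disjoint subsets of $\Gamma$. Note that
\begin{equation}\label{eq:path}
\gamma_{k-1}^{-1}\gamma_k\in Vx_kV,\qquad\gamma_0^{-1}\gamma_n\in Vx_1\cdots x_nV.
\end{equation}
Erasing loops leaves a simple path from $\gamma_0$ to $\gamma_n$ whose steps are among the pairs $(\gamma_{k-1},\gamma_k)$. Put $A_{\gamma_k,\gamma_{k-1}}=\phi(x_k)$ for each remaining step of each word, and let all other entries of $A$ be zero.

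By \eqref{eq:path}, $A\prec M_V\phi$. Each row and each column of $A$ has at most one nonzero entry, so $\|A\|_\op\leq\sup\phi<1$. By assumption, $(\id-A)^{-1}\prec\Psi_0$ for some envelope $\Psi_0$. The entry of $(\id-A)^{-1}=\sum_mA^m$ at $(\gamma_n,\gamma_0)$ is the product of the numbers $\phi(x_k)$ over the remaining steps, which is at least $\phi(x_1)\cdots\phi(x_n)$. By \eqref{eq:path}, $\Psi=M_V\Psi_0$ has the required property.
\end{proof}

\begin{proposition}\label{prop:growth}
If $\Cw$ is inverse-closed, then \eqref{eq:G} holds.
\end{proposition}

\begin{proof}
Let $K$ be a compact unit neighborhood and $0<\theta<1$. Apply Lemma \ref{lem:paths} to $\phi=\theta\one_K$ and a countable dense subset $X$ of $K$. Then $\Psi\geq\theta^n$ on $X^n$, so $M\Psi\geq\theta^n$ on $QX^nQ=QK^nQ$. Thus $\|\one_{K^n}\|_w\leq\theta^{-n}\|\Psi\|_w$. Since $\theta$ was arbitrary, \eqref{eq:G} follows.
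\end{proof}

\begin{proposition}\label{prop:ICC}
Let $G$ be a unimodular Lie group, let $w\equiv1$, and let $Z$ be the centralizer of $G_0$ in $G$. If $\Cw$ is inverse-closed, then the discrete group $ZG_0/G_0$ is FC-hypercentral.
\end{proposition}

\begin{proof}
It may be assumed that $Q\subseteq G_0$. Suppose that there is a homomorphism $q$ from $Z$ onto a nontrivial ICC group $H$ that is trivial on $Z\cap G_0$.

Let $W\subseteq Z$ be a finite set on which $q$ is injective. Then there is $z\in Z$ such that $(a,b)\mapsto q(azb)$ is injective on $W\times W$. Indeed, a coincidence $q(azb)=q(a'zb')$ with $(a,b)\neq(a',b')$ forces $a\neq a'$, and confines $q(z)$ to a coset of the centralizer of $q(a'^{-1}a)$. This centralizer has infinite index, and a group is never a finite union of cosets of subgroups of infinite index \cite[Lemma 4.1]{Ne}.

Start with a set $W_0\subseteq Z$ of nine elements with distinct images in $H$. Inductively, choose $z_k$ as above for $W=W_{k-1}$, and put $W_k=W_{k-1}z_kW_{k-1}$. The set $W_k$ has $9^{2^k}$ elements, and they lie in distinct components of $G$.

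Let $\phi$ be the pointwise supremum of $\frac12\one_{W_0}$ and the functions $2^{-k}\one_{\{z_k\}}$, $k\geq1$. For $z\in Z$ one has $\|\one_{\{z\}}\|_w^p=\mu(QzQ)=\mu(Q^2)$. Hence $\phi$ is an envelope, and $\phi\leq\frac12$. Let $\Psi$ be given by Lemma \ref{lem:paths} for $X=W_0\cup\{z_k:k\geq1\}$. Every element of $W_k$ is a product of $2^k$ elements of $W_0$ and $2^{k-j}$ copies of $z_j$ for each $j=1,\dots,k$. Therefore
\[
\Psi\geq2^{-2^k}\prod_{j=1}^k2^{-j2^{k-j}}\geq8^{-2^k}\quad\text{on }W_k.
\]
This gives $\|\Psi\|_w^p\geq\mu(Q)\,(9\cdot8^{-p})^{2^k}\to\infty$, which is a contradiction.
\end{proof}

The elements $z_k$ are switching elements in the sense of \cite{FHTV}. Their use for disproving a Wiener-type property is due to Omland \cite{Om}.

\section{Molecular frames and Riesz sequences for coorbit spaces}\label{sec:molecules}

This section transfers the preceding results to molecules. The assumptions on $\pi$ and $g$ are those of Section \ref{sec:molprelim}. The first theorem holds on every group.

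\begin{theorem}\label{thm:equivalence}
The following assertions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item The class $\Cw$ is inverse-closed.
\item If a system of molecules $(g_i)_{i\in I}$ is a frame for its closed span, with frame operator $\mathscr{S}$ on that span, then $(\mathscr{S}^{-1}g_i)_{i\in I}$ and $(\mathscr{S}^{-1/2}g_i)_{i\in I}$ are systems of molecules.
\item Every frame of molecules for $\Hpi$ has a dual frame of molecules.
\item Every Riesz sequence of molecules has a biorthogonal system of molecules.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (i) holds, and let $\mathscr{D}$ be the reconstruction operator of $(g_i)_{i\in I}$. By \ref{m1}, the Gramian $\mathscr{G}=\mathscr{D}^*\mathscr{D}$ belongs to $\Cw(\Lambda)$. Its spectrum lies in $\{0\}\cup[a,b]$, where $a,b>0$ are frame bounds. For $t\in\{1,\frac12\}$, let $f(z)=0$ near $0$ and $f(z)=z^{-t}$ near $[a,b]$. The identity $\mathscr{S}\mathscr{D}=\mathscr{D}\mathscr{G}$ gives $\mathscr{S}^{-t}\mathscr{D}=\mathscr{D}f(\mathscr{G})$, that is,
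\[
\mathscr{S}^{-t}g_j=\sum_if(\mathscr{G})_{ij}\,g_i .
\]
Now (ii) follows from Lemma \ref{lem:calculus} and \ref{m1}. Clearly, (ii) implies (iii) and (iv).

Assume that (iii) or (iv) holds, and let $A\in\Cw(\Lambda)$ be invertible on $\ell^2(I)$. Let $U$ be as in \ref{m3}.

\step{1}{Separated families}
Suppose that $\Lambda$ is $U$-separated. Let $(e_i)_{i\in I}$ be an orthonormal sequence of molecules indexed by $\Lambda$, with closed span $\mathcal{E}$. The vectors $u_j=\sum_iA_{ij}e_i$ form a system of molecules and a Riesz basis for $\mathcal{E}$, and $e_i=\sum_j(A^{-1})_{ji}u_j$. By \ref{m1}, it suffices to find a system of molecules $(\tilde u_j)_{j\in I}$ with
\begin{equation}\label{eq:cross}
(A^{-1})_{ji}=\langle e_i,\tilde u_j\rangle,\qquad i,j\in I.
\end{equation}
Under (iv), any biorthogonal system of molecules for $(u_j)$ has this property.

Under (iii), let $(f_k)$ be a Parseval frame of molecules as in \ref{m2}. The vectors $f_k'=f_k-\sum_i\langle f_k,e_i\rangle e_i$ form a Parseval frame for $\mathcal{E}^\perp$, and they are molecules by \ref{m1}. Hence $(u_j)\cup(f_k')$ is a frame of molecules for $\Hpi$. Let $(\tilde u_j)\cup(\tilde f_k)$ be a dual frame of molecules. Expanding $e_i$ and projecting onto $\mathcal{E}$ gives $e_i=\sum_j\langle e_i,\tilde u_j\rangle u_j$. The coefficients in a Riesz basis are unique, so \eqref{eq:cross} holds.

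\step{2}{General families}
Since $A^{-1}=(A^*A)^{-1}A^*$, it may be assumed that $A$ is positive. Each set $\lambda_iU$ meets a bounded number of the sets $\lambda_jU$. Thus $\Lambda$ splits into finitely many $U$-separated subfamilies, and one can argue by induction on their number. Write $A$ as a block matrix $(A_{kl})_{k,l=1}^2$ with respect to the first subfamily and its complement. Both $A_{11}$ and the Schur complement $T=A_{22}-A_{21}A_{11}^{-1}A_{12}$ are positive and invertible. By Step 1, $A_{11}^{-1}$ belongs to $\Cw$, and hence so does $T$. By the induction hypothesis, so does $T^{-1}$. The blocks of $A^{-1}$ are sums of products of $A_{11}^{-1}$, $A_{12}$, $A_{21}$ and $T^{-1}$, which proves (i).
\end{proof}

The main result can now be stated. It imposes no density or separation condition on $\Lambda$.

\begin{theorem}\label{thm:main}
Let $p\in(0,1]$. Suppose that $G$ is compactly generated of polynomial growth and that the $p$-weight $w$ satisfies the GRS condition. More generally, suppose that $G$ is FC-hypercentral and that \eqref{eq:G} holds. Then assertions (i)--(iv) of Theorem \ref{thm:equivalence} hold.

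In particular, let $Y$ be $L^p_w$-compatible and let $\Lambda=(\lambda_i)_{i\in I}$ be any countable family in $G$.
\begin{enumerate}[label=(\roman*)]
\item If $\pi(\Lambda)g$ is a frame for $\Hpi$ with frame operator $\mathscr{S}$, then $h_i=\mathscr{S}^{-1}\pi(\lambda_i)g$ and $g_i=\mathscr{S}^{-1/2}\pi(\lambda_i)g$ define systems of $L^p_w$-molecules. Every $f\in\Co(Y)$ satisfies
\[
f=\sum_{i\in I}\langle f,\pi(\lambda_i)g\rangle h_i=\sum_{i\in I}\langle f,h_i\rangle\pi(\lambda_i)g=\sum_{i\in I}\langle f,g_i\rangle g_i,
\]
with unconditional weak-$*$ convergence in $\mathcal{R}_w$. The quasi-norm in $Y_d(\Lambda)$ of each of the three coefficient sequences is equivalent to $\|f\|_{\Co(Y)}$.
\item If $\pi(\Lambda)g$ is a Riesz sequence, then the biorthogonal system $(h_i)_{i\in I}$ in its closed span is a system of $L^p_w$-molecules. For every $c\in Y_d(\Lambda)$, the vector $f=\sum_ic_ih_i$ belongs to $\Co(Y)$ and satisfies $\langle f,\pi(\lambda_i)g\rangle=c_i$ for all $i\in I$.
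\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:poly} and \cite[Theorem 1.3]{FGL06}, the first set of assumptions implies the second. Theorem \ref{thm:wiener} then shows that $\Cw$ is inverse-closed, so Theorem \ref{thm:equivalence} applies.

In both (i) and (ii), $\pi(\Lambda)g$ is a Bessel sequence. The function $|V_gg|$ is bounded below on some unit neighborhood $V$. Testing the Bessel inequality on $\pi(x)g$ therefore bounds $\#\{i:\lambda_i\in xV\}$ uniformly in $x$. Thus $\Lambda$ is relatively separated, and $\pi(\Lambda)g$ is a system of molecules with envelope $|V_gg|$. The claims now follow from part (ii) of Theorem \ref{thm:equivalence} and \ref{m4}.
\end{proof}

\section{Main results for Lie groups and general groups}\label{sec:main}

This section combines the sufficient and the necessary conditions. The first theorem covers all exponents and all weights.

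\begin{theorem}\label{thm:Lie}
Let $G$ be a Lie group with finitely many components, and let $\pi$ and $g$ be as in Section \ref{sec:molprelim}. The following assertions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item The group $G$ has polynomial growth and $w$ satisfies the GRS condition.
\item Every frame of $L^p_w$-molecules has a dual frame of $L^p_w$-molecules.
\item Every Riesz sequence of the form $\pi(\Lambda)h$, where $|V_gh|$ is an envelope, has a biorthogonal system of $L^p_w$-molecules.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) implies (ii) by Theorem \ref{thm:main}. As in the proof of that theorem, the Riesz sequences in (iii) are systems of molecules. Hence (ii) implies (iii) by Theorem \ref{thm:equivalence}.

Assume (iii). Fix $x\in G$ and put $a_n=\|\one_{\{x^n\}}\|_w$, so that $a_{-n}=a_n$. Since $\mu(Q)\one_{\{yz\}}\leq\one_{yQ}*\one_{Qz}$, the estimate \eqref{eq:conv} gives $a_{n+m}\lesssim a_na_m$. Thus $t=\lim_{n\to\infty}a_n^{1/n}\geq1$ exists. It will be shown that $t=1$.

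Suppose that $t>1$, and let $U$ be as in \ref{m3}. Only finitely many powers of $x$ lie in $UU^{-1}$. After replacing $x$ by a power, it may therefore be assumed that $t>2$ and that $\Lambda=(x^n)_{n\in\mathbb{Z}}$ is $U$-separated. Then the vectors $g_n=\pi(x^n)g$ form a Riesz sequence. Let $h=g-\frac12\pi(x)g$. The function $|V_gh|$ is an envelope, and
\[
\pi(x^n)h=g_n-\tfrac12\sigma_ng_{n+1}\qquad\text{with }|\sigma_n|=1.
\]
Hence $\pi(\Lambda)h$ is a Riesz sequence as well. Let $(h_n)_{n\in\mathbb{Z}}$ be a biorthogonal system of molecules, with envelope $\Phi$. The bounded sequence $b_n=\langle g_n,h_0\rangle$ satisfies $b_n-\frac12\sigma_nb_{n+1}=\delta_{n,0}$. This forces $b_n=0$ for $n\geq1$, and then $|b_{-n}|=2^{-n}$ for $n\geq0$. Therefore $\Phi(x^{-n})\geq2^{-n}$, so that $2^{-n}a_n\leq\|\Phi\|_w$. This contradicts $t>2$.

Since $a_n^p\geq\mu(Qx^nQ)$ and $a_n\gtrsim w(x^n)$, it follows that $w$ satisfies the GRS condition and that Lemma \ref{lem:Lie} applies. As $G/G_0$ is finite, $G$ has polynomial growth by Proposition \ref{prop:poly}.
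\end{proof}

The window $h$ is modeled on the wavelet counterexamples discussed in \cite[Section 9.2]{MC}. If $\pi$ is irreducible, then $h$ is a multiple of an admissible vector and $|V_hh|$ is an envelope, so it is a window to which the results of \cite{VV} apply.

The last two theorems are stated in terms of matrices. By Theorem \ref{thm:equivalence}, they characterize \eqref{eq:D} for every representation that has an admissible vector with the corresponding localization.

\begin{theorem}\label{thm:unweighted}
Let $G$ be unimodular, $w\equiv1$ and $p\in(0,1]$.
\begin{enumerate}[label=(\roman*)]
\item If $G$ is discrete, then $\Cw$ is inverse-closed if and only if $G$ is FC-hypercentral.
\item If $G$ is a compactly generated Lie group, then $\Cw$ is inverse-closed if and only if $G$ has polynomial growth.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases, sufficiency follows from Theorem \ref{thm:wiener} and the results of Section \ref{sec:groups}. The necessity in (i) is Proposition \ref{prop:ICC} with $Z=G$.

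For the necessity in (ii), Proposition \ref{prop:growth} shows that $G$ has subexponential growth, and hence so has the finitely generated group $G/G_0$. By Lemma \ref{lem:Lie} and Proposition \ref{prop:poly}, it suffices to prove that $G/G_0$ is virtually nilpotent. By Chou's theorem \cite{Ch}, this follows once $G/G_0$ is known to be elementary amenable.

Let $Z=\ker\Ad$ be the centralizer of $G_0$. By Proposition \ref{prop:ICC}, the group $ZG_0/G_0$ is locally virtually nilpotent, hence elementary amenable. It remains to treat $G/ZG_0\cong\Ad(G)/\Ad(G_0)$.

Let $\mathfrak{g}$ be the Lie algebra of $G$, let $D$ be the commutator subgroup of $\Ad(G_0)$, and let $\overline D$ be its Zariski closure in $\Aut(\mathfrak{g})$. The derived algebra of a linear Lie algebra is algebraic, so $D$ has finite index in $\overline D$. Moreover, $\overline D$ is normal in $\Aut(\mathfrak{g})$, and the quotient is a linear group; see \cite[Sections 6.8 and 7.9]{Bo}. Let $L$ be the image of $\Ad(G)$ in this quotient. The image of $\Ad(G_0)$ is an abelian normal subgroup of $L$, and the corresponding factor group is a quotient of $G/G_0$. Hence $L$ contains no nonabelian free subgroup, and it is virtually solvable by the Tits alternative \cite{Ti}. The map $\Ad(G)/D\to L$ has finite kernel. Thus $\Ad(G)/D$ is elementary amenable, and so is its quotient $\Ad(G)/\Ad(G_0)$.
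\end{proof}

\begin{theorem}\label{thm:general}
Let $G$ be any second countable locally compact group, let $p\in(0,1]$, and let $w$ be a $p$-weight. The following assertions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item There is a $p$-weight $v\geq w$ such that $\Cv$ is inverse-closed.
\item The group $G$ has subexponential growth and $w$ is subexponential.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (i), Proposition \ref{prop:growth} gives \eqref{eq:G} for $v$, and hence for $w$. The converse is Theorem \ref{thm:larger}.
\end{proof}

By Theorem \ref{thm:unweighted}, the weight $v$ cannot always be chosen equal to $w$: any finitely generated group of intermediate growth, with $w\equiv1$, is a counterexample.

\end{document}
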